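# Reflection matrices with $U_q[\mathrm{osp}^{(2)}(2n+2|2m)]$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the non-triangular reflection $K$-matrices of the $U_q[\mathrm{osp}^{(2)}(2n+2|2m)]$ vertex model, for all $n$ and $m$, every grading, and every $q$ that is not a root of unity. Neither regularity nor invertibility is assumed. The solutions form three explicit families: $X$-shape, dense and block solutions. A solution without zero entries exists exactly when $m\le1$ or $n=0$. The list also contains solutions missing from the earlier classification for $n=0$.

## 1 Introduction

A vertex model is integrable in the bulk when its weights solve the Yang–Baxter (YB) equation
$$S_{12}(x)S_{23}(xy)S_{12}(y)=S_{23}(y)S_{12}(xy)S_{23}(x).\tag{1}$$
Its integrable boundaries are described by the boundary YB equation [1, 2],
$$S(x/y)K_1(x)S(xy)K_1(y)=K_1(y)S(xy)K_1(x)S(x/y),\qquad K_1=K\otimes1.\tag{2}$$
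In this form the grading enters only through $S$. The entries of $K$ are ordinary functions and may join bosons to fermions.

For Jimbo's $D^{(2)}_{n+1}$ model [3], solutions of (2) were found in [6, 7, 8]. Galleas and Martins [5] obtained its $\mathrm{osp}^{(2)}(2n+2|2m)$ extension from Grimm's dilute algebra [4]. Vieira and Lima-Santos [9] proposed a classification of the $K$-matrices for $n=0$. For $n\neq0$ they found only diagonal solutions and left the non-diagonal ones open.

Here we find all non-triangular solutions for all $n$ and $m$, and prove that the list is exhaustive. For triangular solutions we determine only the block-diagonal part.

Several earlier works are close to this one. In the non-graded case, $K$-matrices are constructed from generalized Satake diagrams in [10, 11]. Satake diagrams of untwisted affine superalgebras are classified, at the classical level, in [12]. The parity patterns in our first two families also occur in Algethami and Mudrov's classification of constant twisted solutions of $GL$ type [13]. The second family is a graded relative of the $q$-Onsager boundaries of [15]. Extracting linear equations from the asymptotics of (2), and recovering (2) by irreducibility, are ideas of Delius and MacKay [14]. Leading terms are used to prove irreducibility in [11].

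## 2 The $U_q[\mathrm{osp}^{(2)}(2n+2|2m)]$ vertex model

Put $\mu=n+m\ge1$, $h=\mu+1$, $N=2h$ and $\omega=q-q^{-1}$. Indices run over all integers, and $\equiv$ means congruence modulo $N$. Multiples of $h$ are called *neutral*.

A grading is a function $p_a=p_{-a}=p_{a+N}\in\{0,1\}$ that vanishes on neutral indices and has $m$ ones among $p_1,\dots,p_\mu$. Let $q_a$ be $1$ for neutral $a$, $q$ for the other even $a$, and $-q^{-1}$ for odd $a$. Define
$$\phi_{ab}=(-1)^{p_ap_b},\qquad \chi_{ab}=\begin{cases}q_a^{\pm1},&b\equiv\pm a,\\ \phi_{ab},&\text{otherwise},\end{cases}\qquad \rho_0=1,\quad\rho_{a+1}=q_a\rho_a .$$

Let $V_x$ be the $N$-dimensional space spanned by vectors $v_a$ with $v_{a+N}=xv_a$. The map $S(y/x):V_x\otimes V_y\to V_y\otimes V_x$ is
$$S(v_a\otimes v_b)=\chi_{ab}\,v_b\otimes v_a+\omega\sum_{c<b}\Big(\delta_{c\equiv a}-\delta_{a+b\equiv0}\frac{\rho_c}{\rho_b}\Big)v_c\otimes v_{a+b-c}.\tag{3}$$

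To recognize it, sum the geometric series in the basis $v_1,\dots,v_{N-1}$, $v_*=x^{1/2}v_0$, and put $\xi=q^{2(m-n)}$. The block of $S(x)$ not involving $v_*$ is
$$b^++\frac{\omega}{x-1}-\frac{\omega\xi}{x-\xi}\,\mathcal E,\qquad \mathcal E(v_a\otimes v_b)=\delta_{a+b,N}\sum_{c=1}^{N-1}\frac{\rho_c}{\rho_b}v_c\otimes v_{N-c},$$
where $b^+$ and $\mathcal E$ are the braid and monoid of [5]. The remaining weights are as follows.

- The vectors $v_a\otimes v_*$ and $v_*\otimes v_a$ are exchanged with weight $1$ and preserved with weight $\omega x^{1/2}/(x-1)$.
- The vector $v_*\otimes v_*$ is preserved with weight $1+\omega/(x-1)-\omega\xi/(x-\xi)$.
- The transitions $v_*\otimes v_*\to v_c\otimes v_{N-c}$ and $v_{N-b}\otimes v_b\to v_*\otimes v_*$ have weights $\xi\rho_c$ and $\rho_b^{-1}$, times $-\omega x^{1/2}/(x-\xi)$.

Up to a scalar, this is the solution (39) of [5] with $\kappa_1=1$ and spectral parameter $x^{1/2}$, so it satisfies (1). It is the model of [9], whose $x$ and $q$ are our $x^{1/2}$ and $q^{-1}$. Up to normalization, the two central basis vectors used there are $v_h\pm v_*$.

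We regard $K(x)$ as a map $V_x\to V_{1/x}$, so that
$$Kv_b=\sum_{a\bmod N}K_{ab}v_a,\qquad K_{a+N,b}=K_{a,b+N}=xK_{ab}.\tag{4}$$
To pass to the basis containing $v_*$, multiply row $0$ and column $0$ by $x^{1/2}$.

The matrix unit $e_{ab}:v_{b+kN}\mapsto v_{a+kN}$ acts on every $V_x$. It therefore makes sense to say that $K$ *commutes* with a combination of such units. A set of indices *splits off* if no entry of $K$ joins it to its complement. The shift $a\mapsto a+h$ preserves the form of (3), so statements near $0$ have counterparts near $h$.

Let $\varepsilon_1,\dots,\varepsilon_\mu$ be an orthogonal basis with $(\varepsilon_a,\varepsilon_a)=(-1)^{p_a}$. Extend it by $\varepsilon_{-a}=-\varepsilon_a$ and $\varepsilon_{a+N}=\varepsilon_a$. The *weights* of $K$ are the vectors $\varepsilon_a-\varepsilon_b$ with $K_{ab}\ne0$. We call $K$

- *triangular* if it has a non-zero weight and some linear functional is positive on all its non-zero weights;
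- *balanced* if every functional that is non-negative on its weights vanishes on them.

A matrix with a symmetric pattern of zeros is balanced, and hence not triangular. This covers all four shapes considered in [9].

## 3 Solutions of the boundary YB equation

The solutions fall into three families.

- **I. $X$-shape solutions**, equation (9). Their off-diagonal entries lie on or next to the secondary diagonal.
- **II. Dense solutions**, equations (12)–(13). These include all complete solutions, that is, those without zero entries.
- **III. Block solutions**, equation (16). They join $a$ to $h-a$.

**Theorem.** *Let $q$ not be a root of unity, and fix any $n$, $m$ and grading.*

1. *All matrices of families I–III are invertible solutions of (2).*
2. *Every non-zero, non-triangular solution that is meromorphic in $\log x$ is a scalar function times one of them.*
3. *The weight-zero part of a triangular solution is zero, or a multiple of a matrix of family I with $J=\emptyset$ or of family III with $r=0$.*

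In this section we prove part 1, and part 2 for rational balanced solutions. Appendix C deduces the rest.

### 3.1 Reduction to a linear system

Let $K$ be rational and let $\kappa_{ab}$ be the constant term of $K_{ab}(x)$ at $x=\infty$. Then $Kv_b=\sum_{a\in\mathbb Z}\kappa_{ab}v_a$, and $a+b$ is bounded below on the support of $\kappa$. Put $k_av_b=\chi_{ab}v_b$ and $L_{bb}=M_{bb}=k_b$. For $b<c$ put
$$L_{bc}=\omega\Big(e_{cb}-\frac{\rho_b}{\rho_c}e_{-b,-c}\Big),\qquad M_{cb}=\omega\Big(e_{bc}-\frac{\rho_{-c}}{\rho_{-b}}e_{-c,-b}\Big).$$
By (3), $S(v\otimes v_c)=\sum_{b\le c}v_b\otimes L_{bc}v$ and $S(v_b\otimes v)=\sum_{c\ge b}M_{cb}v\otimes v_c$. Expanded at $x=\infty$, equation (2) therefore says that $K$ commutes with all the operators
$$\mathcal B_{ab}=\sum_{a'\le a,\ b'\le b}\kappa_{a'b'}M_{aa'}L_{b'b}.\tag{5}$$

A *corner* is a point of the support of $\kappa$ that is minimal in the product order. The corners $(a_i,b_i)$ form a periodic staircase, with $a_i$ increasing and $b_i$ decreasing. The *row segment* of $(a_i,b_i)$ is $[a_i,a_{i+1})$, and its *column segment* is $[b_i,b_{i-1})$.

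**Lemma 1.** *Let $K\neq0$ be a rational balanced solution. After multiplying $K$ by a power of $x$, its corners are $(\min I,s-\max I)$. Here $I$ runs over a partition of $\mathbb Z$ into intervals, called blocks, which is invariant under $a\mapsto-a$ and $a\mapsto a+N$. The blocks meeting $[0,h]$ have one of two forms.*

*(a) $s=0$. There are two tails, $T_0=[-l,l]$ and $T_h=[h-l',h+l']$. The possibly empty interval $J=[l+1,\mu-l']$ is divided into singletons and pairs, each pair having a single parity.*

*(b) $s=h$. There are singletons $a$ and $a^*=h-a$ for $0\le a\le r$, with $p_a=p_{a^*}$, and a possibly empty block $C=[r+1,\mu-r]$.*

*The blocks $\pm C$ and the tails with more than one element split off, and $K$ is scalar on each. If a non-neutral corner $(a,b)$ has $a\not\equiv\pm b$, then $\{a,b\}$ and $\{-a,-b\}$ split off.*

The proof is in Appendix A. By (5) and the lemma, $K$ commutes with the following *block operators*:

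- $k_aL_{bc}$ and $M_{ca}k_b$, where $(a,b)$ is a corner and $c$ runs over its column and row segment, respectively;
- $F_c=k_c^{-1}L_{c,c+1}$ and $E_c=M_{c+1,c}k_c^{-1}$, where $c$ and $c+1$ lie in one block.

Adjacent blocks $I=[a,b]$ and $I'=[c,d]$, with $c=b+1$, are separated by a *wall*. Its operator $\mathcal B_{c,s-b}$ has the form
$$B=\gamma M_{ca}k_{s-b}+\gamma'k_cL_{s-d,s-b}+\sigma k_ck_{s-b},\qquad\gamma\gamma'\ne0.\tag{6}$$
Here $\gamma,\gamma'$ are the two corner entries and $\sigma=\kappa_{c,s-b}$.

A *boundary system* consists of the block operators of a partition (a) or (b), together with one operator (6) for each wall up to reflection and translation by $N$. Its coefficients may be chosen independently at each wall.

**Lemma 2.** *A non-zero rational $K$ that commutes with a boundary system is invertible, is determined by the system up to a scalar function, and solves (2).*

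The proof is in Appendix B. It remains to find the systems that have a non-zero solution.

In case (a), formula (6) reads
$$\omega^{-1}B=\phi_{bc}\,(\gamma e_{ac}+\gamma'e_{-b,-d})-(\gamma\lambda e_{-c,-a}+\gamma'\lambda'e_{db})+\omega^{-1}\sigma k_ck_b^{-1},\tag{7}$$
with $\lambda=\chi_{ab}\rho_{-c}/\rho_{-a}$ and $\lambda'=\chi_{cd}\rho_{-d}/\rho_{-b}$. Call the wall *closed* if $\sigma=0$ and *open* otherwise.

For a closed wall, let $\Sigma$ be $-1$ between the wall and its mirror image and $+1$ elsewhere. It anticommutes with $B$ and commutes with the rest of the system. Lemma 2 and comparison of a corner entry give $\Sigma K\Sigma=K$. Thus the two sides split off, the mirror wall is closed, and each bracket in (7) commutes with $K$ separately.

In particular, suppose that the wall between $T_0$ and $[c,d]\subset J$ is closed, and let $A$ be the value of $K$ on $T_0$. The two brackets say that
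$$\gamma v_c^*+\gamma'v_{-d}^*\quad\text{and}\quad\gamma'\lambda'v_d+\gamma\lambda v_{-c},\qquad\lambda=\rho_{-c}/\rho_c,\tag{8}$$
are left and right eigenvectors of $K$ with eigenvalue $A$.

### 3.2 Family I: $X$-shape solutions

Choose $l,l'\ge0$ with $l+l'\le\mu$. Put $\zeta_0=q_1\cdots q_l$ and $\zeta_h=\pm q_{h-l'}\cdots q_\mu$. If $J=\emptyset$, put $Q=0$.

Otherwise choose $Q\in\{q,-q^{-1}\}$ so that the indices of $J$ with $q_a\ne Q$ can be grouped into adjacent pairs $\{a,\hat a\}$. Put $\hat a=a$ when $q_a=Q$. Choose non-zero constants $g_a$ for $a\in J$, with $g_{\hat a}=-(-1)^{p_a}g_a$ in each pair.

With $f_0=\zeta_0^{-1}-Q\zeta_0$ and $f_h=\zeta_h^{-1}-Q\zeta_h$, the solution is
$$\begin{aligned}
&K_{aa}=\zeta_0^{-1}+f_hx-Q\zeta_0x^2,&&a\in T_0,\\
&K_{aa}=x(\zeta_h^{-1}+f_0x-Q\zeta_hx^2),&&a\in T_h,\\
&K_{aa}=f_0x^2+f_hx,\qquad K_{-a,-a}=f_0+f_hx,&&a\in J,\\
&K_{a,-\hat a}=g_a(x^2-1),\qquad K_{-\hat a,a}=Qg_a^{-1}(x^2-1),&&a\in J.
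\end{aligned}\tag{9}$$
Here and below, entries not determined by the listed ones through (4) vanish.

*Derivation.* Consider case (a) with all walls closed and $J\neq\emptyset$. For a block $I=[a,b]\subset J$, let $K^I$ be the restriction of $K$ to $(v_a,v_{-b})$. Put $(\epsilon_I,Q_I)=(1,q_a)$ for a singleton and $(\epsilon_I,Q_I)=(-\phi_{ab},-q_a^{-1})$ for a pair. For a pair, commutation with $E_a$ and $F_a$ says that the restriction to $(v_b,v_{-a})$ is $K^I$ with its off-diagonal entries multiplied by $\epsilon_I$.

At a wall inside $J$, the first bracket of (7) says that $K^I$ and $K^{I'}$ are conjugate by $\mathrm{diag}(\gamma,\gamma')$. Given this, the second bracket is equivalent to $\epsilon_I\lambda=\epsilon_{I'}\lambda'$. The two sides equal $Q_I/q_c$ and $Q_{I'}/q_c$. Hence all $Q_I$ have a common value $Q$.

In (8) we have $\lambda=1/(q_c\zeta_0^2)$. So for the first block, $K^I-A$ has left kernel $(\gamma,\gamma')$ and right kernel $(\gamma',\gamma/(Q\zeta_0^2))$. Equivalently, it is a function times a constant rank-one matrix whose diagonal entries have ratio $1:Q\zeta_0^2$. Normalize $K$, and apply the same statement at $T_h$, where $K$ has value $A'$. By (4),
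$$K^I-A=(x^2-1)\begin{pmatrix}\zeta_0^{-1}&g_a\\Q/g_a&Q\zeta_0\end{pmatrix},$$
$$\begin{pmatrix}x^2K_{-b,-b}&xK_{-b,a}\\xK_{a,-b}&K_{aa}\end{pmatrix}-A'=x(x^2-1)\begin{pmatrix}\zeta_h^{-1}&Q/g_a\\g_a&Q\zeta_h\end{pmatrix}.$$
The unique solution of these equations is (9).

If $J=\emptyset$, the first bracket gives $A'/A=x(1+gx)/(x+g)$ with $g=\gamma'/\gamma$. The second gives the same formula with $g=\gamma\zeta_h^2/(\gamma'\zeta_0^2)$. Thus $g=\zeta_h/\zeta_0$ for one choice of the sign of $\zeta_h$, which is (9) with $Q=0$.

Every step is reversible, so (9) solves (2) by Lemma 2.

### 3.3 Family II: dense solutions

Choose $l,l'$ with $J\ne\emptyset$. Form $\tilde J$ from $J$ by optionally adding $0$ if $l=0$, and optionally adding $h$ if $l'=0$. We require $|\tilde J|\ge2$ and one of the following.

- **(IIa)** All indices of $\tilde J$, with at most one exception, have the same parity $\pi$. Put $\tau=(-1)^\pi$.
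- **(IIb)** $\tilde J=J$ consists of two indices of equal parity. Then $\tau\neq q_a^{\pm1}$ is free.

On $\mathcal A=\pm\tilde J+N\mathbb Z$ define even periodic functions $\alpha_a,\beta_a$. For non-neutral $a$,
$$\alpha_a=(\tau-q_a^{-1})/\omega,\qquad\beta_a=(q_a-\tau)/\omega.\tag{10}$$
For neutral $a$, let $\alpha_a=\beta_a\neq0$ be free if $\tau=1$, and let $\beta_a=-\alpha_a=1/\omega$ if $\tau=-1$.

Define non-zero numbers $w_a$, up to a common factor, by imposing for consecutive elements $a<a'$ of $\mathcal A$
$$\alpha_aw_a+\beta_{a'}w_{a'}=0\quad(a'=a+1),\qquad\rho_aw_a=\rho_{a'}w_{a'}\quad(a'>a+1).$$
Choose $\eta$ with $\eta^2=w_{a+N}/w_a$. In case (IIa) this gives $w_a=(-\tau)^a/(\rho_a\beta_a)$ and $\eta^2=\xi$. Finally choose non-zero numbers $u_a$ with $u_{a+N}=\eta u_a$ and
$$\beta_cu_cu_{-c}=-\phi_{bc}\,\beta_bu_bu_{-b},\qquad b,\ c=b+1\in\tilde J.\tag{11}$$

The solution is $K=\Theta+\Psi$. For $i,j\in\mathcal A$,
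$$\Theta_{ij}=\frac{u_iw_j}{u_j}\times\begin{cases}\alpha_j+\dfrac{\eta}{x-\eta},&i+j=0,\\[2mm] \dfrac{x}{x-\eta},&0<i+j<N.\end{cases}\tag{12}$$
The matrix $\Psi$ is diagonal. Write $J=[c,c']$, read $w_0$ or $w_h$ as zero if that index is not in $\mathcal A$, and put
$$f_0=w_0+\alpha_cw_{-c}+\beta_cw_c,\qquad f_h=w_h+\alpha_{c'}w_{c'}+\beta_{c'}w_{N-c'}.$$
The entries of $\Psi$ are
$$\begin{aligned}
&\psi_-=-\frac{f_0+xf_h/\eta}{x^2-1}\ \text{ on }-J,&&\psi_+=\psi_--f_0\ \text{ on }J,\\
&\psi_--\delta_{0\notin\mathcal A}\,\alpha_cw_{-c}\ \text{ on }T_0,&&\psi_+-\delta_{h\notin\mathcal A}\,x\alpha_{c'}w_{c'}/\eta\ \text{ on }T_h.
\end{aligned}\tag{13}$$

*Sufficiency.* We work with $\mathbb Z\times\mathbb Z$ matrices in the basis $\tilde v_a=u_av_a$, where
$$\Theta\tilde v_j=w_j\Big(\alpha_j\tilde v_{-j}+\sum_{i\in\mathcal A,\ i>-j}\tilde v_i\Big).$$
Put $D_a=(\alpha_a\tilde v_a+\beta_{a+1}\tilde v_{a+1})(\tilde v_{a+1}^*-\tilde v_a^*)$. For a wall $(b,c)$ inside $\tilde J$, consider the following identity on $\mathcal A$:
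$$\frac{\phi_{bc}(B-z)}{\omega\sigma}=\sum_{a\equiv b\text{ or }-c}D_a,\qquad z=\tau\phi_{bc}\sigma.\tag{14}$$

By (7), the diagonal entries at $\pm b,\pm c$ give (10), and $\beta_a-\alpha_a=(1-\tau)/\omega$ for neutral $a$. The other diagonal entries vanish by the parity condition. The off-diagonal entries determine $\gamma/\sigma$ and $\gamma'/\sigma$. They also impose (11), and the same relation with $q_a\alpha_a$ in place of $\beta_a$. For $\tau=\pm1$ we have $q_a\alpha_a=\tau\beta_a$ at non-neutral indices, so the second relation only adds $\alpha_a=\tau\beta_a$ at neutral ones. Hence (14) holds for suitable $\gamma,\gamma'$ exactly under the stated conditions on $\alpha,\beta,u$.

With $\delta_a=1-\alpha_a-\beta_a$, the recursion for $w$ gives
$$D_a\Theta-\Theta D_{-a-1}=w_{-a}\big[\delta_a(\alpha_a\tilde v_a+\beta_{a+1}\tilde v_{a+1})\tilde v_{-a}^*-\beta_a\delta_{a+1}\tilde v_{a+1}(\tilde v_{-a}^*-\tilde v_{-a-1}^*)\big].$$
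Since $\delta_a=0$ for non-neutral $a$, both $\Theta$ and $\Psi$ commute with the wall operators inside $J$.

If $0\in\mathcal A$, the commutator of (14) at the wall $(0,1)$ with $\Theta$ is $f_0(\alpha_0\tilde v_0\tilde v_1^*+\beta_1\tilde v_1\tilde v_0^*)$. Its commutator with $\Psi$ is the negative of this, because $\psi_+-\psi_-=-f_0$.

If $0\notin\mathcal A$, let $c=\min J$ and take $\gamma u_c+\gamma'u_{-c}=0$. The vectors (8) become $\tilde v_c^*-\tilde v_{-c}^*$ and $\tilde v_c-\lambda\tilde v_{-c}$, with $\lambda=w_c/w_{-c}$. We have
$$(\tilde v_c^*-\tilde v_{-c}^*)\Theta=\beta_cw_c\tilde v_c^*+\alpha_cw_{-c}\tilde v_{-c}^*,\qquad\Theta(\tilde v_c-\lambda\tilde v_{-c})=w_c(\beta_c\tilde v_c+\alpha_c\tilde v_{-c}).$$
By (13), both are eigenvectors of $K$ with the required eigenvalue.

The matrix analogous to $\Theta$ centred at $h$ is $\eta\Theta/x$. So the conditions at that end are $x^2\psi_-=\psi_+-xf_h/\eta$ and the stated value on $T_h$. Both hold, and Lemma 2 applies.

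*Necessity.* Consider case (a) with an open wall. The blocks at an open wall are singletons, by the splittings in Lemma 1. Put $X_{ij}=\kappa_{i,-j}$, so that $\sigma=X_{cb}$.

For adjacent non-neutral singletons $b,c$, let $B_\pm$ be the restriction of (7) to $(v_{\pm b},v_{\pm c})$. Let $j\not\equiv\pm b,\pm c$. Then $(X_{bj},X_{cj})$ is zero or an eigenvector of $B_+$, and $(X_{jb},X_{jc})$ is zero or a left eigenvector of $B_-$. The eigenvalue is $\sigma\phi_{bj}\phi_{cj}$. Such an eigenvector has two non-zero components. It also forces $\sigma\ne0$, since $B_\pm$ is invertible when $\sigma=0$.

Openness therefore spreads along a run of singletons. The run cannot end at a pair: the image of one bracket at that closed wall and the kernel of the other would split off $\{i,-i\}$, where $i$ is the last singleton. Thus $J$ consists of singletons.

Let $\tilde J$ consist of $J$ and those of $0,h$ that lie at an open wall. The same propagation gives $X_{ij}\ne0$ for all $i>j$ in $\tilde J$, except possibly $(i,j)=(h,0)$. If $p_b\ne p_c$ at an open wall, the $(i,-j)$ entry of $BK=KB$ shows that all other indices of $\tilde J$ have one parity.

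We next find the eigenvalue $z$ in (14). Formula (7) gives
$$\det(B_--z)=(q_b/q_c)\det(B_+-z)\quad\text{if }z=\pm\sigma\text{ or }q_b=q_c.\tag{15}$$

- If $|\tilde J|\ge3$, then (IIa) holds. At each wall, a third index $j$ supplies the eigenvalue $\sigma\phi_{bj}\phi_{cj}=z$.
- If $|\tilde J|=2$ and one index is neutral, the $3\times3$ block of $B-\sigma$ has determinant zero. Take $\tau=1$.
- If $\tilde J=J=\{b,c\}$ and $p_b\ne p_c$, then $B_\pm$ are traceless. They share an eigenvalue because $K_{b,-b}\neq0$, so they have the same characteristic polynomial. By (15), $\sigma$ is an eigenvalue. Take $\tau=1$.
- If $\tilde J=J=\{b,c\}$ and $p_b=p_c$, take any eigenvalue $z$. This is (IIb).

The corresponding eigenvectors have no zero component and define the ratios of consecutive $u_a$. Across a closed end, define the ratio by $\gamma u_c+\gamma'u_{-c}=0$. Then $u_{a+N}=\eta u_a$ for some $\eta$. The rows of $B-z$ sum to zero in the basis $\tilde v$, so (14) holds.

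Let $\tilde\kappa$ be the matrix of $K$ in this basis. The $(a,-a-1)$ entry of the commutation relation gives $\alpha_a\tilde\kappa_{a+1,-a-1}=-\beta_a\tilde\kappa_{a,-a}$. At a closed end, (8) gives $\tilde\kappa_{-c,c}=\lambda\tilde\kappa_{c,-c}$. Therefore $\kappa_{-j,j}$ is proportional to $\alpha_jw_ju_{-j}/u_j$. Since it is periodic in $j$, we get $\eta^2=w_{j+N}/w_j$. By Lemma 2, $K$ is a multiple of $\Theta+\Psi$.

### 3.4 Family III: block solutions

Choose $0\le r\le\mu/2$ with $p_a=p_{a^*}$ for $0\le a\le r$, a sign $\epsilon$, and $\nu\ne0$. Choose constants $g_a$ for $a\in[0,h]\setminus C$, with $g_0=1$ and $g_ag_{a^*}=\epsilon$. Put
$$\zeta=\prod_{a\in C}q_a,\qquad f_+=\nu-\epsilon/\nu,\qquad f_-=\epsilon\nu/\zeta-\zeta/\nu .$$
The solution is
$$\begin{aligned}
&K_{aa}=K_{-a,-a}=f_+-f_-x,&&0\le a\le r,\\
&K_{a^*a^*}=x^2K_{-a^*,-a^*}=f_+x^2-f_-x,&&0\le a\le r,\\
&K_{aa^*}=g_a(x^2-1),\quad K_{-a,-a^*}=\phi_{aa}g_a^{-1}(x-x^{-1}),&&a\in[0,h]\setminus C,\\
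&K_{aa}=(\nu x+\zeta/\nu)(x-\epsilon/\zeta),&&a\in C,\\
&K_{-a,-a}=(\nu/x+\zeta/\nu)(x-\epsilon/\zeta),&&a\in C.
\end{aligned}\tag{16}$$

*Derivation.* In case (b), $K$ is the direct sum of scalars $A_\pm$ on $\pm C$ and matrices $K_a^\pm$ on $(v_{\pm a},v_{\pm a^*})$. The matrices $K_0^+$ and $K_0^-$ describe the same summand and are related by (4). Hence $\sigma=0$ except possibly at a wall $(r,r^*)$. Normalize $K_{0h}=x^2-1$. Let $g_a$ and $\nu$ be the corner entries of $\{a\}$ and $C$, divided by that of $\{0\}$, and put $\epsilon=g_h$.

For singletons $b$ and $c=b+1\ne b^*$ outside $C$, formula (6) is proportional to
$$\phi_{bc}(g_be_{bc}+g_ce_{b^*c^*})-q_c^{-1}(\phi_{bb}g_be_{-c,-b}+\phi_{cc}g_ce_{-c^*,-b^*}).$$
These operators say that $K_a^\pm$ is conjugate to $K_0^\pm$ by a constant diagonal matrix, with upper right entry as in (16), and that $g_ag_{a^*}=\epsilon$.

If $C\neq\emptyset$ and $c=r+1$, its two walls give
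$$\phi_{rc}(g_re_{rc}+\nu e_{r^*c})-q_c^{-1}(\phi_{rr}g_re_{-c,-r}+\nu\zeta^{-1}e_{-c,-r^*}),$$
$$\phi_{rc}(g_{r^*}e_{cr}+\nu e_{cr^*})-q_r^{-1}(\phi_{rr}g_{r^*}e_{-r,-c}+\nu\zeta^{-1}e_{-r^*,-c}).$$
The four brackets prescribe the left and right kernels of $K_r^\pm-A_\pm$. They force the ratio of the off-diagonal entries of $K_r^-$ to be $\epsilon/g_r^2$. Conjugacy with $K_0^-$ gives $1/(\epsilon g_r^2)$ for the same ratio. Thus $\epsilon^2=1$, and
$$K_r^+-A_+=(x^2-1)\begin{pmatrix}-\nu&g_r\\g_{r^*}&-\epsilon/\nu\end{pmatrix},\qquad K_r^--A_-=(x-x^{-1})\begin{pmatrix}-\epsilon\nu/\zeta&\phi_{rr}/g_r\\ \phi_{rr}/g_{r^*}&-\zeta/\nu\end{pmatrix}.$$
Consequently
$$K_{hh}-K_{00}=f_+(x^2-1),\qquad x^{-2}K_{hh}-K_{00}=f_-(x-x^{-1}),\tag{17}$$
which yields (16).

If $C=\emptyset$, the wall $(r,r^*)$ says that $K_r^+$ and $K_r^-$ commute, respectively, with
$$\begin{pmatrix}0&g_r\\g_{r^*}&\sigma\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&g_{r^*}\\g_r&\phi_{rr}\sigma\end{pmatrix}.$$
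This again gives $\epsilon^2=1$ and (17), now with $f_+=\sigma$ and $f_-=\epsilon\sigma$. Writing $\sigma=\nu-\epsilon/\nu$ gives (16) with $\zeta=1$.

All steps are reversible, so Lemma 2 gives sufficiency.

### 3.5 Complete solutions and the earlier lists

**Corollary.** *In the basis of [9], a solution without zero entries exists if and only if $m\le1$ or $n=0$.*

*Proof.* Such a solution is not triangular and joins neutral to non-neutral indices. So it is of type (IIa), with $J=[1,\mu]$ and a neutral index in $\tilde J$. If $m\ge2$, then $\pi=1$ and the neutral index is the only exception allowed. Hence $n=0$.

Conversely, if $m\le1$ or $n=0$, take $\tilde J=[0,\mu]$. The entries in the central block are $(K_{hh}\pm xK_{00})/2$. For $n\ne m$ we have $\eta\ne\pm1$, and every entry has a pole at $x=\eta$.

For $n=m=1$, take $\beta_0$ generic. The off-diagonal entries outside the centre are non-zero by (12). The non-central diagonal entries and $xK_{00}-\eta K_{hh}$ have a pole at $x=-\eta$. Finally, $xK_{00}+\eta K_{hh}\sim2\alpha_0w_0x$ at infinity. ∎

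For $n=0$, the shapes and parameter counts in [9] match the following members of our list.

| Solutions in [9] | Family |
|---|---|
| complete | (IIa), $J=[1,m]$, one neutral index |
| $X$-shape | I, $l=l'=0$, no pairs |
| block-diagonal | III, $r=0$ |
| special, $m=1$ | (IIa), both neutral indices |
| special, $m=2$ | (IIb); I with $l=l'=1$ for the diagonal one |

For $m\ge3$, the solutions with pairs, with $r\ge1$, or with $\emptyset\ne J\ne[1,m]$ do not appear in [9]. For $m=0$, family I with $J=\emptyset$ gives the matrices proposed in [8].

## 4 Conclusion

Formulas (9), (12)–(13) and (16) give all non-triangular reflection matrices of the $U_q[\mathrm{osp}^{(2)}(2n+2|2m)]$ vertex model when $q$ is not a root of unity. Non-diagonal solutions exist for all $n$ and $m$. Complete ones do not exist when $n\ge1$ and $m\ge2$. We have not listed the strictly triangular parts of triangular solutions, and we have not treated the variant $\kappa_1=-1$ of the model.

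## Appendix

### A. Proof of Lemma 1

A *step* from $b$ to $c\not\equiv\pm b$ is an operator $\alpha e_{cb}+\beta e_{-b,-c}$ with $\alpha\beta\ne0$. Each argument below about column segments also applies to row segments, with $M$ in place of $L$.

**Corners.** At a corner, $\mathcal B_{ab}=\kappa_{ab}k_ak_b$. Since $\chi_{ij}=\pm q^{(\varepsilon_i,\varepsilon_j)}$ and $q$ is not a root of unity, all weights of $K$ are orthogonal to $\varepsilon_a+\varepsilon_b$. Applied to $\varepsilon_a-\varepsilon_b$, this shows that $a,b$ are both neutral, or both non-neutral with equal parity.

Call a non-neutral corner *diagonal* if $a\equiv b$, and *generic* if $a\not\equiv\pm b$. In both cases $\{a,b\}$ and $\{-a,-b\}$ split off.

**Segments of length at least two.** Suppose that $b+1$ lies in the column segment of $(a,b)$. Then $K$ commutes with $\kappa_{ab}F_b+\kappa_{a,b+1}k_b^{-1}k_{b+1}$. Let $H$ be the Euclidean product with $\varepsilon_{b+1}-\varepsilon_b$, and consider the subspaces $\mathrm{span}\{v_j:H(\varepsilon_j)\ge i\}$ for $i=0,1$.

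If $\kappa_{a,b+1}=0$, these are the kernel and image of $F_b$, or of $F_b^2$ when one of $b,b+1$ is neutral. Otherwise they are sums of generalized eigenspaces, because $k_b^{-1}k_{b+1}$ separates the values of $H$. In either case $K$ preserves them. As $K$ is balanced, $H$ vanishes on its weights. Hence $H(\varepsilon_a)=H(\varepsilon_b)$ and $\kappa_{a,b+1}=0$.

If $b$ were neutral, $b-1$ would split off. Since $F_bv_{b-1}\propto v_b$, we would get $Kv_b=K_{b-1,b-1}v_b$. Then $\kappa_{a-1,b-1}=\kappa_{ab}$, contradicting minimality. So the corner is diagonal, or it is generic with $a\equiv-b-1$.

**Pairs.** Let $a\equiv-b-1$ in this situation. If $b+2$ were in the segment, splitting would give $\kappa_{a,b+2}=0$. Then $K$ would commute with a step from $b$ to $b+2$. The preceding argument would give $a\equiv b$ or $a\equiv-b-2$, which is false. So the column segment has length two.

Commutation with $F_b$ makes $K_{a+1,b+1}$ a non-zero constant multiple of $K_{ab}$. A corner $(a+1,b')$ with $b'<b$ would have $b'\equiv b+1$ or $b'\equiv a+1$. The first gives $\kappa_{a,b'-1}\neq0$, and the second splits off $a+1$. Both are impossible. So the row segment also has length two.

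**Diagonal corners.** Multiply $K$ temporarily by a power of $x$ so that $a=b$. For $c\not\equiv\pm a$ in the column segment, $K$ commutes with $k_aL_{ac}$. Hence column $c$ and row $-c$ are diagonal, with
$$K_{cc}=K_{aa},\qquad K_{-c,-c}=K_{-a,-a}.\tag{18}$$
A neutral $c$ therefore splits off. For other $c$, the $\varepsilon_c$-coordinate of every weight is non-negative, hence zero, so $c$ and $-c$ split off. For $c\equiv-a$, equation (18) follows from (4) and from (18) at the neutral index $(a+c)/2$. The same conclusions hold along the row segment.

If $c$ splits off and $K_{cc}=K_{aa}$, then $\kappa_{cc}$ is the first non-zero entry of its row and column. Thus $c\ge a$, and if $c>a$ it is neither the row nor the column of a corner. It follows that the two segments coincide. If the segment contains a neutral index, (18) extends these properties to its reflection about that index. The segment must then be symmetric about it.

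**The partition.** The two segments of each corner have a common length $\ell$. Hence $s=a+b+\ell-1$ is the same for all corners, and the corners are $(\min I,s-\max I)$, with $I$ the row segments. The segment containing $0$ belongs to a neutral or a diagonal corner. So $s\equiv0$ or $h$, and we normalize $s\in\{0,h\}$.

If $s=0$, the blocks of diagonal corners are centred at neutral indices, which gives (a). If $s=h$, there are no pairs. The blocks of diagonal corners are then centred at $\pm h/2$ and contain no neutral index, which gives (b).

Outside these blocks, a singleton $i$ has $K_{i,s-i}\neq0$, and a pair $\{i,j\}$ has $K_{i,-j}K_{j,-i}\neq0$. Each set shown above to split off does so together with its negative. Hence the partition is invariant under $a\mapsto-a$. ∎

Number the blocks consecutively, and let $\langle a\rangle$ be the number of the block containing $a$. Define the *level* of $(a,b)$ as $\langle a\rangle-\langle s-b\rangle$. The proof shows that $\kappa$ is supported in levels $\ge0$. Its level-zero part has exactly one non-zero entry in each row and column.

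### B. Proof of Lemma 2

Grade $V_x$ by $\deg v_a=\langle a\rangle$. After expansion at $x=\infty$, every non-zero rational vector or matrix has a top homogeneous term.

**One site.** The top term of a wall operator is a step between the first indices of two adjacent blocks. Adjacent blocks are neither congruent nor mirror images. Let $P$ be a step from $b$ to an index $c$ of the next block, and let $t\ne0$. Then $PE_b-tE_bP$ is a step from $b+1$ to $c$, and $PF_c-tF_cP$ is a step from $b$ to $c+1$, whenever $E_b$ or $F_c$ is a block operator.

A step from $b$ to $c$ is also one from $-c$ to $-b$. We thus obtain steps from every index to every index of the next block.

The product of steps $b\to c\to d$ is a non-zero multiple of $e_{db}$ if $d\not\equiv b$. Such a triple exists: if there are only two blocks per period, one of them has at least three elements. Multiplying by further steps gives every $e_{ij}$, up to a power of $x$.

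The top terms of $\ker K$ span a subspace stable under all these units. Since $K\ne0$, it follows that $\ker K=0$. Likewise, the top term of any endomorphism of $V_x$ commuting with the system is scalar. Subtracting scalars shows that the endomorphism is scalar. This proves invertibility and uniqueness.

**Two sites.** Expand (1) in the parameter of an auxiliary space. It says that $S$ commutes with
$$\Delta L_{bc}=\sum_{b\le j\le c}L_{bj}\otimes L_{jc},\qquad\Delta M_{cb}=\sum_{b\le j\le c}M_{jb}\otimes M_{cj}.$$
Hence $S$ commutes with $\Delta G=G\otimes k_c^{-1}k_{c+1}+1\otimes G$ for $G=E_c,F_c$, and with
$$\Delta B=B\otimes k_ck_{s-b}+\gamma\sum_{i\in I}M_{ia}k_{s-b}\otimes M_{ci}k_{s-b}+\gamma'\sum_{j\in s-I'}k_cL_{s-d,j}\otimes k_cL_{j,s-b}.$$
All first factors commute with $K$. So both sides of (2) intertwine these operators, and their ratio commutes with them.

We claim that every rational $Y$ on $V_x\otimes V_y$ commuting with these operators is scalar. Grade by the first factor, and let $Y^+$ be the top term of $Y$. It commutes with each $\Delta G$ and with the top term $P\otimes\theta$ of each $\Delta B$. Here $P$ is a step and $\theta$ is a product of operators $k_a^{\pm1}$. If $\theta G=tG\theta$, then
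$$(P\otimes\theta)\Delta G-t\,\Delta G(P\otimes\theta)=(PG-tGP)\otimes\theta k_c^{-1}k_{c+1}.$$
By the one-site construction, $Y^+$ commutes with operators $e_{ij}\otimes\theta_{ij}$ for all $i,j$. Thus $Y^+=x^k\sum_je_{jj}\otimes Z_j$, with the $Z_j$ conjugate to one another by products of the $k_a^{\pm1}$.

Diagonal entries in the first factor show that each $Z_j$ commutes with $E_c$ and $F_c$. For a given wall, choose $j$ such that row $j$ and column $j$ of $P$ vanish. This is possible because $P$ involves at most four indices, and at most three if $N=4$.

Take the $(j,j)$ entry of the next-to-top term of $[Y,\Delta B]=0$. It says that $Z_j$ commutes with the $(j,j)$ entry of $\Delta B$. That entry is again of the form (6), with non-zero $\gamma,\gamma'$. So $Z_0$ commutes with $E_c$, $F_c$ and an operator (6) for each wall. By the one-site argument it is scalar. Hence $Y^+$ is scalar, and so is $Y$.

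The two sides of (2) therefore differ by a scalar factor. They have the same non-zero determinant, so this factor is a root of unity $t$. At a corner $(a,b)$ of $K$ we get $Kk_ak_b=t\,k_ak_bK$. Its $(a,b)$ entry gives $t=q_b/q_a$, which is a root of unity only if $t=1$. ∎

### C. Reduction to rational balanced solutions

Let $K$ be a rational solution, and let $\Lambda$ be the largest linear subspace of the cone generated by its weights. Choose an integral functional $H$ that vanishes on $\Lambda$ and is positive on the other weights. Conjugation by $\mathrm{diag}(t^{H(\varepsilon_a)})$ preserves (2) and gives solutions
$$K^0+t^eK^1+\cdots,\qquad e>0.$$
Here $K^0$ is the part of $K$ with weights in $\Lambda$, and it is a balanced solution. If $\Lambda=0$, then $K$ is triangular or equals $K^0$.

Suppose that $\Lambda\ne0$. We show that $K=K^0$. Otherwise take $K^1\neq0$. By (5),
$$[K^0,\mathcal B^1_{ab}]+[K^1,\mathcal B^0_{ab}]=0.\tag{19}$$
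Use the blocks and levels of $K^0$. Call the tails, the blocks $\pm C$ and the neutral singletons *outer*, and the other blocks *inner*. Since $\Lambda\ne0$, inner blocks exist and no two outer blocks are adjacent.

**No entries of negative level.** Suppose that $\kappa^1$ has a corner $(a,b)$ of negative level. Since $\mathcal B^0_{ab}=0$, equation (19) gives $\varepsilon_a+\varepsilon_b\perp\Lambda$. Also $\varepsilon_a-\varepsilon_b\notin\Lambda$.

If $a$ is inner, let $a'$ be the column of its level-zero entry in $\kappa^0$. Orthogonality to $\varepsilon_a-\varepsilon_{a'}$ forces $b\equiv-a$ or $b\equiv a'$, and the latter has weight in $\Lambda$. The same holds with $a$ and $b$ exchanged. So either $a,b$ are both outer, or they are inner with $a+b\equiv0$. In neither case do $a$ and $s-b$ lie in adjacent blocks. The level is thus at most $-2$.

Let $c$ be the first index of the block following that of $b$. The point $(a,c)$ has negative level, so $K^0$ commutes with $\mathcal B^1_{ac}$. If $c$ lay in the column segment of $(a,b)$, this operator would have only degrees $0$ and $1$, with non-zero part of degree $1$. Then $K^0\mathcal B^1_{ac}$ would have an entry of level $-1$, while $\mathcal B^1_{ac}K^0$ would not.

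Hence the next corner has column at most $c$, and negative level. Continuing, and using periodicity, the first index $i$ of every block is the column of a negative corner. By the same argument it is also the row of one. For an inner block, these corners have weights $-2\varepsilon_i$ and $2\varepsilon_i$. This contradicts the positivity of $H$ on the weights of $K^1$.

**No entries at all.** The corners $(a,b)$ of $\kappa^0$ have weights in $\Lambda$, so $\kappa^1$ vanishes there. By (19), $K^1$ commutes with $k_ak_b$. At a diagonal or generic corner, this leaves only weights in $\Lambda$ in the rows and columns $\pm a,\pm b$. These rows and columns of $K^1$ therefore vanish.

It follows that $\mathcal B^1$ vanishes along the segments of a diagonal corner. So $K^1$ commutes with the corresponding steps, and all its rows and columns in that block vanish. Every remaining index $j$ has $\varepsilon_j\in\Lambda$. Thus $K^1=0$, a contradiction. This proves part 2 of the theorem for rational solutions.

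**Meromorphic solutions.** Write $K=\sum_if_iK_i$, with rational matrices $K_i$ and functions $f_i$ linearly independent over $\mathbb C(x)$. The products $f_i(x)f_j(y)$ are independent over $\mathbb C(x,y)$. So (2) holds with $K_i(x)$ and $K_j(y)$ for every pair $i,j$.

A generic constant combination $K'$ of the $K_i$ is therefore a rational solution with the same zero pattern as $K$. If $K$ is not triangular, $K'$ is in our list. Each $K_i$ commutes with the boundary system of $K'$, and so is a multiple of $K'$ by Lemma 2. This proves part 2.

Finally, the weight-zero part of a triangular solution is the limit $t\to0$ of its conjugates. It is thus a solution with no non-zero weight, and part 3 follows from part 2. ∎
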